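\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}

\title{No-Interaction Theorem for Any Number of Particles\\[1ex]
\large Invariant Momentum on Null Cones and on Space-like Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoneda and Suzuki proved that four particles move along straight lines if their total linear and angular momenta on null cones are invariant. We reach the same conclusion for any number of particles from the linear momentum alone. If the invariance holds only while the apex of the cone ranges over an arbitrarily small open set, then the parts of the worldlines visible from that set are straight. We also prove the no-interaction theorem on space-like planes for any number of particles. Both theorems hold for each component of the momentum separately.
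\end{abstract}

\section{Introduction}

The no-interaction theorem of Currie, Jordan and Sudarshan \cite{CJS} excludes forces between particles that obey a relativistically invariant Hamiltonian dynamics with canonical positions. It has been extended to any number of particles \cite{CJ,L} and to the Lagrangian setting \cite{MMS}.

A second kind of no-interaction theorem uses no equations of motion. It assumes only that the sum of the particles' own momenta is invariant. Van Dam and Wigner \cite{VW} gave such a theorem for sums taken on space-like planes; as far as we know, their argument is confined to a small number of particles. Yoneda \cite{Y} proved it for four particles, using both linear and angular momenta. Yoneda and Suzuki \cite{YS} replaced the planes by past null cones, again for four particles. They asked whether the theorem holds for more particles, and whether the angular momentum is needed. We know of no earlier result for an arbitrary number of particles under either assumption.

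In this paper we answer both questions and weaken the assumption further.
\\
(a) The number of particles is arbitrary, and the angular momentum is not needed.
\\
(b) One component suffices. If the total of a single component of the linear or angular momentum is invariant, then each particle conserves that component by itself.
\\
(c) The theorem on null cones is local. The apex may be confined to an arbitrarily small open set, at any distance from the particles.
\\
(d) Statements (a) and (b) also hold on space-like planes. It is enough that the total be constant in time in each inertial frame of an arbitrarily small open set of frames.

The two assumptions behave differently with regard to (c). A null cone is what an observer sees, and (c) says that a small laboratory can establish that a distant system is free. For planes, we show by an example that conservation during a finite time does not suffice.

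The proof in \cite{YS} is linear algebra at one point, and it depends on there being no more particles than dimensions. We proceed differently. We first show that the particles which exchange momentum lie on an algebraic curve. Here we adapt a known method for the converse of Abel's theorem, in which moments are shown to be polynomials and a Hankel system is solved \cite{G,HP,W,PP}. For null cones, the equation that makes the method work is the shear-free condition familiar from Kerr's theorem \cite{PR}. We then show that the differential of proper time is meromorphic on the curve, and that this is incompatible with its positivity. This second step is the new part of the argument.

We state the theorems in \S2 and prove them in \S3 and \S4. In \S5 we discuss the assumptions. The lemmas used in the proofs are collected in the Appendix.

\section{Theorems}

Let $M$ be four-dimensional Minkowski space and $V$ its vector space of translations, with metric $\ip{\ }{\ }$ of signature $(+,-,-,-)$. We fix an origin $O$ and identify events with their position vectors. The metric is extended bilinearly to $V_{\bC}=V\otimes\bC$.

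A system of $N$ particles consists of constant masses $m_i>0$ and pairwise disjoint smooth time-like worldlines $X_i(\tau)$ $(i=1,\dots,N)$. The parameter $\tau$ is proper time, increasing toward the future, and a dot denotes $d/d\tau$.

For a real vector field $\xi$, the {\it charge} of the $i$-th particle is
\[
f_i(\tau)=m_i\ip{\xi(X_i(\tau))}{\dot X_i(\tau)} .
\]
Constant fields $\xi$ give the components of the linear momentum $m_i\dot X_i$. Infinitesimal Lorentz transformations give the components of the angular momentum $m_iX_i\wedge\dot X_i$. The Killing fields are the sums of fields of these two types.

Let $C(x)$ be the past null cone with apex $x$. Let $U\subset M$ be a non-empty open set, disjoint from the worldlines, such that $C(x)$ meets every worldline for each $x\in U$. The intersection is a single point $X_i(\tau_i(x))$, which we call {\it visible} from $U$. The function $\tau_i$ is smooth on $U$.

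\begin{theorem}\label{cone}
Let $N$ be arbitrary, and let $\xi$ be a vector field whose components are rational functions, regular at the visible points. If $\sum_i f_i(\tau_i(x))$ is constant on $U$, then $\dot f_i(\tau_i(x))=0$ for every $i$ and every $x\in U$.
\end{theorem}

Applying this to four independent constant fields, we obtain the following.

\begin{corollary}
If $\vec P(x)=\sum_i m_i\dot X_i(\tau_i(x))$ is constant on $U$, then $\ddot X_i=0$ at every point visible from $U$. In particular, if $\vec P(x)$ is defined and constant for all $x$ off the worldlines, then every worldline is straight.
\end{corollary}

For the second theorem we assume that every worldline meets every space-like plane.

\begin{theorem}\label{plane}
Let $N$ be arbitrary, let $\xi$ be a Killing field, and let $\cal F$ be a non-empty open subset of the hyperboloid of future time-like unit vectors. Suppose that, for each $n\in\cal F$, the sum of the charges on the plane $\ip{n}{x}=t$ is independent of $t\in\bR$. Then every $f_i$ is constant.
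\end{theorem}

\begin{corollary}
If the total linear momentum is the same on all space-like planes, then every worldline is straight.
\end{corollary}

\section{Proof of Theorem \ref{cone}}

For $x\in U$, put
\[
y_i=x-X_i(\tau_i),\qquad r_i=\ip{y_i}{\dot X_i(\tau_i)} .
\]
(From now on we omit the argument $\tau_i$.) Since $y_i$ is future null, we have $r_i>0$. Differentiating $\ip{y_i}{y_i}=0$ gives
\begin{equation}\label{grad}
{\rm grad}\,\tau_i=y_i/r_i .
\end{equation}
The gradient of the total charge vanishes, so
\begin{equation}\label{first}
\sum_i \dot f_i\,y_i/r_i=0 .
\end{equation}
By (\ref{grad}), the derivative of $\tau_i$ along $y_i$ is zero, the derivative of $r_i$ along $y_i$ is $r_i$, and ${\rm div}\,y_i=3$. Hence ${\rm div}(\dot f_iy_i/r_i)=2\dot f_i/r_i$. Put $q_i=\dot f_i/r_i$. The divergence of (\ref{first}), combined with (\ref{first}) itself, gives
\begin{equation}\label{zero}
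\sum_i q_i=0,\qquad \sum_i q_iX_i=0\qquad\mbox{on }U .
\end{equation}

Suppose that the theorem is false. Take a point of $U$ at which the number of non-zero $q_i$ is largest, and let $S\neq\emptyset$ be the set of these indices. In a neighborhood of this point, $q_i\ne0$ for $i\in S$ and $q_i=0$ for $i\notin S$. In this neighborhood we choose $x_0$ so that no two of the $y_i(x_0)$ are parallel (Lemma \ref{nonpar}). In the rest of this section, $i$ runs over $S$.

We first construct an algebraic curve. Let $k$ be a future null vector parallel to none of the $y_i(x_0)$. Take a frame in which $k=(1,0,0,1)$, and put $l=(0,1,\sqrt{-1},0)\in V_{\bC}$. Then
\begin{equation}\label{kl}
\ip kk=\ip kl=\ip ll=0 .
\end{equation}
Near $x_0$, define
\[
\rho_i=\ip k{y_i}>0,\qquad \zeta_i=\ip l{y_i}/\rho_i .
\]
The number $\zeta_i$ is a stereographic coordinate of the direction of $y_i$. Thus the $\zeta_i$ are pairwise distinct near $x_0$.

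Let $\partial_k$ and $\partial_l$ be the directional derivatives, the second having constant complex coefficients. By (\ref{grad}),
\[
\partial_k\tau_i=\rho_i/r_i,\qquad \partial_l\tau_i=\zeta_i\,\partial_k\tau_i .
\]
Together with (\ref{kl}), this shows that the operator $\partial_l-\zeta_i\partial_k$ annihilates $\tau_i$, $\rho_i$ and $\zeta_i$. It therefore annihilates $F=\zeta_i^{\,j}g(\tau_i)/\rho_i$ for any smooth function $g$ and any $j\ge0$. Consequently
\[
\partial_l(F\,\partial_k\tau_i)
=\zeta_i\,\partial_kF\,\partial_k\tau_i+F\,\partial_k(\zeta_i\,\partial_k\tau_i)
=\partial_k(\zeta_iF\,\partial_k\tau_i),
\]
that is,
\begin{equation}\label{shock}
\partial_l\bigl(\zeta_i^{\,j}g/r_i\bigr)=\partial_k\bigl(\zeta_i^{\,j+1}g/r_i\bigr).
\end{equation}
We take for $g$ the function $\dot f_i$ and the components of $\dot f_iX_i$. Iterating (\ref{shock}) and using (\ref{zero}), we find
\[
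\partial_k^{\,j}\sum_iq_i\zeta_i^{\,j}=\partial_l^{\,j}\sum_iq_i=0,\qquad
\partial_k^{\,j}\sum_iq_i\zeta_i^{\,j}X_i=\partial_l^{\,j}\sum_iq_iX_i=0 .
\]

Now restrict everything to the null segment $x=x_0+\lambda k$, where $\lambda$ lies in a small open interval $I\ni0$. The sums $\sum q_i\zeta_i^{\,j}$ and $\sum q_i\zeta_i^{\,j}X_i$ are polynomials in $\lambda$ for every $j$. Lemma \ref{surface} provides a compact Riemann surface $\Sigma$, meromorphic $\lambda$, $q$ and $X$ on it, and arcs $s_i:I\to\Sigma$, such that
\begin{equation}\label{fiber}
\lambda^{-1}(0)=\{s_i(0):i\in S\},\qquad q\circ s_i=q_i,\qquad X\circ s_i=X_i .
\end{equation}
Every component of $\Sigma$ contains one of the arcs. Hence an identity between meromorphic functions that holds on all the arcs holds on $\Sigma$.

Put $y=x_0-X$ on $\Sigma$. Along the segment we have $\rho_i=\ip ky\circ s_i$ and $df_i=q_i\rho_i\,d\lambda$. Thus $df_i=s_i^*\omega$, where $\omega=q\ip ky\,d\lambda$. By Lemma \ref{time}, there is a meromorphic differential $\theta$ on $\Sigma$ with
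\begin{equation}\label{theta}
\theta^2=\ip{dX}{dX},\qquad s_i^*\theta=d\tau_i .
\end{equation}

Next we invert the curve about $x_0$. Put
\[
h=\ip yy,\qquad W=y/h .
\]
On the arcs, $y+\lambda k$ is null, so $h=-2\lambda\ip ky$. In particular, $h$ does not vanish identically on any component, and
\begin{equation}\label{kW}
\ip kW=-\frac1{2\lambda}.
\end{equation}

The image of $W$ lies in an algebraic curve $\Gamma\subset V_{\bC}$. If we repeat the construction with another $k$ and the same $x_0$, then the new arcs, near $\lambda=0$, trace out the same pieces of the worldlines. So the new $W$ also takes its values in $\Gamma$. We may therefore assume that $k$ has been chosen as in Lemma \ref{generic} for this $\Gamma$. Then every pole of $W$ is a pole of $\ip kW$. By (\ref{fiber}) and (\ref{kW}), $W$ is holomorphic except at the points $s_i(0)$.

Finally, consider the meromorphic differential $\eta=\theta/h$. From $dW=dy/h-y\,dh/h^2$ and $dh=2\ip y{dy}$, we get
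\[
\ip{dW}{dW}=\frac{\ip{dy}{dy}}{h^2}=\eta^2 .
\]
Thus $\eta$ is also holomorphic except at the points $s_i(0)$. At $s_i(0)$ we have $h=0$ and $dh/d\tau_i=-2r_i(x_0)$. By (\ref{theta}), the residue of $\eta$ there is $-1/(2r_i(x_0))$. The residue theorem gives
\[
\sum_{i\in S}\frac1{r_i(x_0)}=0 .
\]
This is impossible, since $S\neq\emptyset$ and every $r_i$ is positive. Theorem \ref{cone} follows.

\section{Proof of Theorem \ref{plane}}

Let $S$ be the set of indices for which $f_i$ is not constant, and suppose that $S\ne\emptyset$. Below, $i$ runs over $S$. Take an inertial frame whose time axis $n$ belongs to $\cal F$, and write $X_i=(T_i,R_i)$ with $R_i\in\bR^3$.

We again begin by constructing an algebraic curve. For $\lambda\in\bR$ and small $b\in\bR^3$, define $\tau_i(\lambda,b)$ by $T_i-b\cdot R_i=\lambda$. Then $\partial\tau_i/\partial b_a=R_i^a\,\partial_\lambda\tau_i$. Hence, for any smooth function $g$,
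\begin{equation}\label{shock2}
\frac{\partial}{\partial b_a}\bigl(g(\tau_i)\,\partial_\lambda\tau_i\bigr)
=\partial_\lambda\bigl(R_i^a\,g(\tau_i)\,\partial_\lambda\tau_i\bigr).
\end{equation}
Put $q_i=\dot f_i\,\partial_\lambda\tau_i$. By assumption, $\sum q_i=0$. Iterating (\ref{shock2}), we obtain for every multi-index $\alpha$
\[
\partial_\lambda^{|\alpha|}\sum_iq_iR_i^\alpha=\partial_b^\alpha\sum_iq_i=0 .
\]
Now set $b=0$, so that $\lambda$ is the time $t$ and $q_i=df_i/dt$. Every sum $\sum q_iR_i^\alpha$ is a polynomial in $t$ on the whole real line.

For $i\neq i'$, the equation $c\cdot(R_i(t)-R_{i'}(t))=0$ defines a submanifold of $\bC^3\times\bR$ of real dimension five. Its projection to $\bC^3$ has measure zero. Hence we can choose $c\in\bC^3$ so that the numbers $\zeta_i=c\cdot R_i(t)$ are pairwise distinct for every $t$.

Lemma \ref{surface}, with $I=\bR$, now gives a compact Riemann surface $\Sigma$, a meromorphic map $X=(t,R)$, and arcs $s_i:\bR\to\Sigma$. The fiber of $t$ over any real number consists of the points on these arcs. Lemma \ref{time}, with $\omega=q\,dt$, gives a meromorphic differential $\theta$ satisfying (\ref{theta}).

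In particular, the worldlines with $i\in S$ lie in an algebraic curve $\Gamma$. We repeat the construction with a vector $n\in\cal F$ chosen as in Lemma \ref{generic} for $\Gamma$. We may then assume that $R$ is holomorphic wherever $t$ is finite, and that $R/t$ is holomorphic at the poles of $t$.

Let $v_i(t)=dR_i/dt$ be the velocities. As $t\to+\infty$, the point $s_i(t)$ tends to a pole of $t$, and a pole of order $e$ is the limit of exactly $e$ arcs. At such a pole, $dR/dt$ and $R/t$ have the same value. Therefore $v_i(t)$ has a limit $v_i^+$ in the closed unit ball $B\subset\bR^3$. Moreover, for large complex $z$, the points of the fiber $t^{-1}(z)$ can be labeled by $S$ so that
\begin{equation}\label{asym}
R=v_i^+z+o(|z|)
\end{equation}
at the $i$-th point, uniformly in the direction of $z$.

We compare the velocities at a real time $t_0$ with the final velocities in two ways. The first comparison is the equality
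\begin{equation}\label{equal}
\sum_i\sqrt{1-|v_i(t_0)|^2}=\sum_i\sqrt{1-|v_i^+|^2}.
\end{equation}
To prove it, consider the sum of $\theta/dt$ over the fiber $t^{-1}(z)$, which is a rational function of $z$. By (\ref{theta}), $\theta$ is holomorphic wherever $t$ is finite. Near a point where $t-z_0$ has a zero of order $e$, we therefore have $\theta/dt=O(|t-z_0|^{-1+1/e})$. So the rational function has no finite pole, and it is a polynomial. For real $z$ it equals $\sum d\tau_i/dt=\sum\sqrt{1-|v_i|^2}$, which is bounded. It is thus constant, and (\ref{equal}) follows.

The second comparison is the inequality
\begin{equation}\label{major}
\sum_i\Phi(v_i(t_0))\le\sum_i\Phi(v_i^+)
\end{equation}
for every convex function $\Phi$ on $B$. (It is a vector form of the known convexity properties of the roots of hyperbolic polynomials \cite{Ga}.) The points $v_i(t_0)$ are interior to $B$, so $\Phi$ has supporting affine functions at them. Replacing $\Phi$ by the maximum of these functions preserves the left-hand side and does not increase the right-hand side. We may therefore assume that
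\[
\Phi(v)=\max_a\,(\alpha_a+\beta_a\cdot v),
\]
with finitely many $\alpha_a\in\bR$ and $\beta_a\in\bR^3$. For $z\in\bC$, put
\[
\Psi(z)=\sum_{p\in t^{-1}(z)}\max_a\,{\rm Im}\bigl(\alpha_az+\beta_a\cdot R(p)\bigr)
-({\rm Im}\,z)\sum_i\Phi(v_i^+),
\]
where the fiber is counted with multiplicities.

The function $\Psi$ is continuous. It is subharmonic off the finitely many branch values of $t$, and hence everywhere. It vanishes on the real axis, because $R$ is real on every real fiber. By (\ref{asym}), it is $o(|z|)$ in the upper half-plane. By the Phragm\'en--Lindel\"of principle \cite{R}, a continuous subharmonic function that vanishes on the real axis and is $o(|z|)$ in the upper half-plane is non-positive there. Hence
\[
0\ge\lim_{\epsilon\to+0}\frac{\Psi(t_0+\sqrt{-1}\,\epsilon)}{\epsilon}
=\sum_i\Phi(v_i(t_0))-\sum_i\Phi(v_i^+),
\]
which is (\ref{major}).

We now combine the two comparisons. Put $\chi(v)=\prod_{i\in S}|v-v_i^+|^2$. In the interior of $B$, the Hessian of $-\sqrt{1-|v|^2}$ is at least the identity matrix. Thus
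\[
\Phi(v)=-\sqrt{1-|v|^2}+\delta\,\chi(v)
\]
is convex on $B$ for small $\delta>0$. By (\ref{equal}) and (\ref{major}),
\[
\sum_i\chi(v_i(t_0))\le\sum_i\chi(v_i^+)=0 .
\]
So at every time each $v_i$ belongs to the finite set of final velocities. Being continuous, $v_i$ is constant, and the worldline $X_i$ is straight. The charge of a Killing field is constant along a straight worldline, which contradicts $i\in S$. Theorem \ref{plane} follows.

\section{Discussion}

Both questions of \cite{YS} are now settled: the theorem holds for every $N$, and the angular momentum plays no part in it. If the apex is allowed to approach the worldlines, the end of the proof is short. Letting $x$ tend to a point of $X_1$ along a null ray from that point, we have $r_1\to0$, while the other $q_i$ stay bounded. The first equation of (\ref{zero}) then gives $\dot f_1=0$. The rest of \S3 is what makes the theorem hold for remote observers.

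Theorem \ref{cone} also applies to de Sitter and anti-de Sitter space. Locally their metric is $\Omega^2\ip{\ }{\ }$ with $\Omega=(1-K\ip xx/4)^{-1}$. Suppose that the observers, the visible points and the light rays between them lie in such a chart. The null cones are those of $M$. A Killing field $\xi_0$ has polynomial components, and its charge is our charge for the rational field $\xi=\Omega\xi_0$. If the ten total charges are constant on $U$, then each particle conserves all ten on its visible part. Its covariant acceleration is then orthogonal to every Killing field, so the visible parts of the worldlines are geodesics.

Algebraic curves do carry non-trivial conservation laws. Kassandrov, Khasanov and Markova \cite{KKM} derived such laws for the real and complex intersections of a polynomial curve with an observer's null cone, with momenta defined by the observer's time. The obstruction found here comes from the use of proper time and from the positivity of the masses.

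Positivity cannot be dropped from either theorem. Consider the six worldlines
\[
X_j^\pm(\tau)=\bigl(j\sinh(\tau/j),\ \pm j\cosh(\tau/j),\ 0,\ 0\bigr)\qquad(j=1,2,3),
\]
with masses $\pm\mu_j$, where $(\mu_1,\mu_2,\mu_3)=(5,-16,9)$. The $j$-th pair has momentum $(\mu_j/j)\,{*}(X_j^++X_j^-)$, where $*$ exchanges the first two coordinates. Write $x_\parallel=(x^0,x^1,0,0)$. On the cone $C(x)$ with $x^0>|x^1|$, and on the plane $\ip nx=t$, we have respectively
\[
X_j^++X_j^-=\frac{\ip xx-j^2}{\ip{x_\parallel}{x_\parallel}}\,x_\parallel ,
\qquad
X_j^++X_j^-=\frac{2t}{\ip{n_\parallel}{n_\parallel}}\,n_\parallel .
\]
Since $\sum\mu_j/j=\sum j\mu_j=0$, the total momentum vanishes in both cases. The angular momentum of each particle about $O$ is constant as well.

Unlike Theorem \ref{cone}, Theorem \ref{plane} fails for a bounded interval of time, even with positive masses. Consider the curve
\[
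x^0=\frac{(1+z^2)^2}{z^2(1-z^2)},\qquad x^1=\frac4{z(1-z^2)},\qquad x^2=x^3=0\qquad(0<|z|<1).
\]
Its velocity is $dx^1/dx^0=2z/(1+z^2)$, so that $\dot X^0\pm\dot X^1=(1\pm z)/(1\mp z)$. In the region $x^0>8$ it consists of four disjoint accelerated time-like arcs, to each of which we give unit mass. For $9<\lambda<11$ and small $b$, the plane $x^0-\sum_ab_ax^a=\lambda$ meets these arcs at the four roots of
\[
Q(z)=(1+\lambda)z^4+(2-\lambda)z^2-4b_1z+1 .
\]
Evaluating $Q'/Q$ at $z=\pm1$, we find that their total momentum satisfies
\[
P^0\pm P^1=-2+\frac{\lambda+2}{1\mp b_1}.
\]
Add four more unit masses, on the images of the arcs under the map
\[
(x^0,x^1,0,0)\mapsto(20-x^0,-x^1,1,0).
\]
They contribute the same expression with $\lambda$ replaced by $20-\lambda-b_2$. The total momentum of the eight particles is therefore independent of $\lambda$. Thus it is conserved for a finite time in every nearby frame, although all eight particles accelerate.

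In this example the conserved value depends on the frame. We leave open whether a local theorem on planes holds when the value is also required to be the same in all nearby frames.

\appendix
\section{Appendix}

\begin{lemma}\label{nonpar}
The set of $x\in U$ at which no two of the vectors $y_i$ are parallel is open and dense in $U$.
\end{lemma}

{\it Proof.}\quad
For $i\neq j$, the condition $y_i\parallel y_j$ is closed. Suppose that it holds on a non-empty open set. By (\ref{grad}), $\tau_j$ is then constant on a connected open piece of a level surface of $\tau_i$. On this piece, $X_j-X_i=y_i-y_j$ is a fixed non-zero vector parallel to $x-X_i$. The piece therefore lies in a straight line, which is impossible because it is three-dimensional. $\Box$

\begin{lemma}\label{surface}
Let $I\subset\bR$ be an open interval and $S$ a non-empty finite set. For $i\in S$, let $\zeta_i,q_i:I\to\bC$ and $X_i:I\to V$ be continuous. Assume that no $q_i$ vanishes identically, that the $\zeta_i$ are pairwise distinct at every point of $I$, and that
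\[
\sigma_j=\sum_iq_i\zeta_i^{\,j},\qquad \kappa_j=\sum_iq_i\zeta_i^{\,j}X_i
\]
are polynomials in $\lambda\in I$ for all $j\ge0$. Then there are a compact Riemann surface $\Sigma$ (possibly disconnected), meromorphic functions $\lambda$ and $q$, a meromorphic $V_{\bC}$-valued map $X$, and real-analytic arcs $s_i:I\to\Sigma$ with the following properties.
\\
{\rm(i)} The function $\lambda$ is non-constant on every component. Its fiber over any $\lambda_0\in I$ consists of the distinct unramified points $s_i(\lambda_0)$, $i\in S$. In particular, every component contains one of the arcs.
\\
{\rm(ii)} $q\circ s_i=q_i$ and $X\circ s_i=X_i$.
\end{lemma}

{\it Proof.}\quad
Let $S(\lambda)=\{i:q_i(\lambda)\ne0\}$, and let $d\geq1$ be the largest number of elements of $S(\lambda)$. Consider the polynomial
\[
\Delta=\det(\sigma_{j+j'})_{0\le j,j'<d}.
\]
Where $S(\lambda)$ has fewer than $d$ elements, the matrix has rank less than $d$, and $\Delta=0$. Where it has $d$ elements, Vandermonde's formula gives
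\[
\Delta=\prod_{i\in S(\lambda)}q_i\prod_{i<i'\ {\rm in}\ S(\lambda)}(\zeta_i-\zeta_{i'})^2\neq0 .
\]
Thus, off the finite zero set $E$ of $\Delta$, the set $S(\lambda)$ has $d$ elements and is locally constant.

For $\lambda\in I\setminus E$, put
\[
p(\lambda,z)=\prod_{i\in S(\lambda)}(z-\zeta_i)=z^d+\sum_{j'<d}a_{j'}(\lambda)z^{j'} .
\]
From $\sum_iq_i\zeta_i^{\,j}p(\lambda,\zeta_i)=0$ we obtain
\[
\sigma_{j+d}+\sum_{j'<d}\sigma_{j+j'}\,a_{j'}=0\qquad(0\le j<d).
\]
By Cramer's rule, each $a_{j'}$ is given by a single rational function on all of $I\setminus E$. It is locally bounded on $I$, so it has no pole there. Hence $p$ has the same limit from both sides of a point of $E$. Since the $\zeta_i$ are distinct at that point, $S(\lambda)$ is the same on both sides. As no $q_i$ vanishes identically, we conclude that $S(\lambda)=S$ off $E$. By continuity, $p=\prod_{i\in S}(z-\zeta_i)$ on all of $I$.

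In particular, $p$ has simple roots for $\lambda\in I$. Let $\Sigma$ be the disjoint union of the compact Riemann surfaces of the irreducible factors of $p$ over $\bC(\lambda)$, and let $s_i(\lambda)$ be the point $(\lambda,\zeta_i(\lambda))$. Then (i) holds.

Define $c_j\in\bC(\lambda)[z]$ by the polynomial identity
\[
\frac{p(\lambda,z')-p(\lambda,z)}{z'-z}=\sum_{j<d}c_j(\lambda,z)\,z'^{\,j}.
\]
At $z=\zeta_i$ and $z'=\zeta_{i'}$, this polynomial equals $0$ if $i'\ne i$, and $\partial_zp(\lambda,\zeta_i)\neq0$ if $i'=i$. Therefore
\[
q_i=\frac{\sum_jc_j(\lambda,\zeta_i)\,\sigma_j}{\partial_zp(\lambda,\zeta_i)},\qquad
q_iX_i=\frac{\sum_jc_j(\lambda,\zeta_i)\,\kappa_j}{\partial_zp(\lambda,\zeta_i)} .
\]
These formulas define $q$ and $qX$ on $\Sigma$. Since $q$ does not vanish identically on any component, they also define $X$. Then (ii) holds off $E$, and by continuity on all of $I$. $\Box$

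\begin{lemma}\label{time}
In the situation of Lemma \ref{surface}, suppose that the $X_i$ are arcs of the worldlines, with $d\tau_i/d\lambda>0$. Let $f_i$ be the charges for a rational vector field $\xi$ that is regular on these arcs. Suppose that $df_i=s_i^*\omega$, where $\omega$ is a meromorphic differential that does not vanish identically on any component of $\Sigma$. Then there is a meromorphic differential $\theta$ on $\Sigma$ such that $s_i^*\theta=d\tau_i$ for all $i\in S$, and $\theta^2=\ip{dX}{dX}$.
\end{lemma}

{\it Proof.}\quad
On the arcs, $\ip{dX}{dX}=d\tau_i^2\neq0$. Hence
\[
G=\frac{\ip{\xi(X)}{dX}^2}{\ip{dX}{dX}},\qquad H=\frac{dG}{2\omega}
\]
are meromorphic functions on $\Sigma$. We have $f_i^2=m_i^2\,G\circ s_i$. Differentiating this, and dividing by $2\,df_i$, whose zeros are isolated, we get
\begin{equation}\label{fH}
f_i=m_i^2\,H\circ s_i .
\end{equation}
Differentiating again shows that $\omega=m_i^2\,dH$ on the component that contains $s_i(I)$. Thus $H$ is non-constant on every component, and $m_i^2$ depends only on the component. Since the masses are positive, $m_i$ itself depends only on the component. Let $m$ be the resulting locally constant function on $\Sigma$, and put
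\[
\theta=\frac{\ip{\xi(X)}{dX}}{mH}.
\]
On the $i$-th arc the numerator is $(f_i/m_i)\,d\tau_i$, and by (\ref{fH}) the denominator is $f_i/m_i$. So $s_i^*\theta=d\tau_i$. The identity $\theta^2=\ip{dX}{dX}$ holds on the arcs, and hence on $\Sigma$. $\Box$

\begin{lemma}\label{generic}
Let $\Gamma\subset V_{\bC}$ be an algebraic curve. Every non-empty open subset of the future null cone, or of the future unit hyperboloid, contains a vector $k$ with the following property. If $Y$ is a meromorphic map from a Riemann surface into $\Gamma$, then at every pole of $Y$ the function $\ip kY$ has a pole of the same order as $Y$.
\end{lemma}

{\it Proof.}\quad
The closure of $\Gamma$ in complex projective 4-space meets the hyperplane at infinity in finitely many points. Represent them by non-zero vectors $w_1,\dots,w_s\in V_{\bC}$. At a pole of $Y$, the leading Laurent coefficient is a non-zero multiple of one of the $w_a$. So it is enough to have $\ip k{w_a}\neq0$ for all $a$. Each equation $\ip k{w_a}=0$ defines a proper subspace of $V$, and this subspace meets the cone and the hyperboloid in closed nowhere dense sets. $\Box$

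\begin{thebibliography}{99}
\bibitem{CJS} D.~G.~Currie, T.~F.~Jordan and E.~C.~G.~Sudarshan, Rev.\ Mod.\ Phys.\ {\bf 35} (1963), 350.
\bibitem{CJ} J.~T.~Cannon and T.~F.~Jordan, J.\ Math.\ Phys.\ {\bf 5} (1964), 299.
\bibitem{L} H.~Leutwyler, Nuovo Cim.\ {\bf 37} (1965), 556.
\bibitem{MMS} G.~Marmo, N.~Mukunda and E.~C.~G.~Sudarshan, Phys.\ Rev.\ D {\bf 30} (1984), 2110.
\bibitem{VW} H.~Van Dam and E.~P.~Wigner, Phys.\ Rev.\ {\bf 142} (1966), 838.
\bibitem{Y} G.~Yoneda, Proc.\ R.\ Soc.\ London A {\bf 445} (1994), 221.
\bibitem{YS} G.~Yoneda and T.~Suzuki, {\it No-interaction theorem without Hamiltonian and Lagrangian formalism: invariant momentum on null cones}, hep-th/0008163.
\bibitem{G} P.~A.~Griffiths, Invent.\ Math.\ {\bf 35} (1976), 321.
\bibitem{HP} G.~Henkin and M.~Passare, Invent.\ Math.\ {\bf 135} (1999), 297.
\bibitem{W} M.~Weimann, {\it La trace via le calcul r\'esiduel: une nouvelle version du th\'eor\`eme d'Abel-inverse, formes ab\'eliennes}, math/0405491.
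\bibitem{PP} J.~V.~Pereira and L.~Pirio, {\it An Invitation to Web Geometry}, arXiv:1107.0595, Chap.~4.
\bibitem{PR} R.~Penrose and W.~Rindler, {\it Spinors and Space-Time}, Vol.~2 (Cambridge University Press, 1986).
\bibitem{Ga} L.~G\aa rding, J.\ Math.\ Mech.\ {\bf 8} (1959), 957.
\bibitem{R} T.~Ransford, {\it Potential Theory in the Complex Plane} (Cambridge University Press, 1995), \S2.3.
\bibitem{KKM} V.~V.~Kassandrov, I.~Sh.~Khasanov and N.~V.~Markova, J.\ Phys.\ A {\bf 48} (2015), 395204; arXiv:1501.01606.
\end{thebibliography}

\end{document}
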